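\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{\textbf{A short proof of the existence of entire solutions of Monge-Amp\`ere equations with prescribed asymptotics in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bao-Xiong-Zhou on entire solutions of $\det\nabla^2u=\nu$ in the plane with prescribed behavior at infinity. One comparison lemma, used twice, traps the solutions on large discs between two explicit barriers with the \textit{same logarithmic term}. Neither the classification of exterior solutions nor a computation of the logarithmic coefficient is needed. We also correct the statement for decay rates faster than $|x|^{-1}$, where one more term must be included.
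\end{abstract}

\section{Introduction}

By the theorem of J\"orgens \cite{J1}, Calabi \cite{Cal} and Pogorelov \cite{P}, the only smooth convex solutions of $\det\nabla^2u=1$ in $\R^n$ are quadratic polynomials. Caffarelli-Li \cite{CL} showed that solutions remain asymptotically quadratic if the right hand side is changed on a bounded set. In the plane a logarithmic term appears as well; see also Ferrer-Mart\'inez-Mil\'an \cite{FMM}. Bao-Li-Zhang \cite{BLZ} extended this classification to right hand sides which tend to $1$ sufficiently fast.

Conversely, one may prescribe the asymptotics and ask for a solution. For $n\ge3$ this was solved in \cite{CL,BLZ}, and recently by Jin-Tu-Xiong \cite{JTX2} for all perturbations of Lebesgue measure with finite total variation. For $n=2$, Bao-Li-Zhang \cite{BLZ2} treated nearly radial data by iteration, and Bao-Xiong-Zhou \cite{BXZ} settled the problem in the following setting. Consider
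\begin{equation}\label{eq:ma}
\det\nabla^2u=\nu\quad\mbox{in }\R^2,
\end{equation}
where $\nu$ is a locally finite Borel measure. Outside a bounded open set $\Omega$, it is assumed that $\ud\nu=f\,\ud x$ for a positive $C^3$ function $f$ such that, for some $\beta>2$,
\begin{equation}\label{eq:f}
\limsup_{|x|\to\infty}|x|^{\beta+j}|\nabla^j(f(x)-1)|<\infty,\quad j=0,1,2,3.
\end{equation}
Put
\begin{equation}\label{eq:d}
d=\frac1{2\pi}\lim_{R\to\infty}\big(\nu(B_R)-\pi R^2\big),
\end{equation}
and let $\mathcal A$ be the set of symmetric positive definite $2\times2$ matrices of determinant $1$. Our purpose is to give a simpler proof of the main theorem of \cite{BXZ}, in the following form.

\begin{thm}\label{thm:main}
Let $\nu$ be as above, $A\in\mathcal A$, and let $\ell$ be an affine function. Then there is exactly one Alexandrov solution $u$ of \eqref{eq:ma} for which
\[
E(x):=u(x)-\Big(\frac12x^tAx+d\ln\sqrt{x^tAx}+\ell(x)\Big)\to0\quad\mbox{as }|x|\to\infty.
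\]
It is of class $C^4$ near infinity, and there is $b\in\R^2$ such that
\begin{equation}\label{eq:asym}
\limsup_{|x|\to\infty}|x|^{\sigma+j}\Big|\nabla^j\Big(E(x)-\frac{b\cdot x}{x^tAx}\Big)\Big|<\infty
\end{equation}
for $j=0,1,2,3,4$ and all $\sigma\in(0,\min\{\beta-2,2\})$.
\end{thm}

\begin{rem}
Theorem 1.2 of \cite{BXZ}, following \cite{BLZ}, states \eqref{eq:asym} without the term containing $b$. For $\sigma\le1$ this makes no difference, because that term is homogeneous of degree $-1$. For $\sigma>1$, Theorem \ref{thm:main} shows that the statement in \cite{BXZ} holds precisely when $b=0$, and this can fail. Indeed, let $|e|=1$ and $\nu=\ud x+\pi\delta_e$, so that $d=\frac12$ and $\beta$ is arbitrary. A translate of the singular solution of J\"orgens \cite{J2} solves \eqref{eq:ma}, and for a constant $c$,
\[
\int_0^{|x-e|}\sqrt{1+s^2}\,\ud s=\frac12|x|^2+\frac12\ln|x|-e\cdot x+c-\frac{e\cdot x}{2|x|^2}+O(|x|^{-2}).
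\]
By uniqueness, no solution with $A=I$ and $\ell=c-e\cdot x$ has $E=o(|x|^{-1})$. Thus Theorem \ref{thm:main} contains every valid case of the original statement. The term of degree $-1$ is already present in the expansions of Liu-Bao \cite{LB}.
\end{rem}

The heart of the matter is the next result, in which $f$ need only be measurable.

\begin{thm}\label{thm:rough}
Let $\nu$ be a locally finite Borel measure with $\ud\nu=f\,\ud x$ outside a bounded open set $\Omega$, where $f=1+O(|x|^{-\beta})$ for some $\beta>2$. Then \eqref{eq:ma} has an Alexandrov solution such that, with $d$ given by \eqref{eq:d},
\begin{equation}\label{eq:rough}
u(x)=\frac12|x|^2+d\ln|x|+O(1)\quad\mbox{as }|x|\to\infty.
\end{equation}
\end{thm}

Let us compare our argument with that of \cite{BXZ}. There the equation is solved on large discs with constant boundary values. By counting Monge-Amp\`ere mass, the solutions are bounded from above by a radial function with a conical point. We borrow this idea, and Lemma \ref{lem:mass} below is an abstract form of it; a related comparison lemma appears in \cite[Lemma 3.9]{JTX1}. Having only an upper barrier, \cite{BXZ} then applies the classification of exterior solutions \cite[Corollary 1.1]{BLZ}, which rests on normalizing large level sets and on an iterative improvement of decay. This gives an expansion with unknown coefficients. The logarithmic one is finally identified by an integration by parts and a smoothing argument.

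Our observation is that the mass count also works in the opposite direction, and gives a lower barrier with the same $d$. The quadratic, linear and logarithmic terms are then correct by construction, and all those later steps disappear. To pass from \eqref{eq:rough} to \eqref{eq:asym} we use rescaled interior estimates and the logarithmic potential, as in \cite{CL,BLZ}, but no iteration is required.

We prove Theorem \ref{thm:rough} in Section 2 and deduce Theorem \ref{thm:main} in Section 3.

\section{Proof of Theorem \ref{thm:rough}}

The Monge-Amp\`ere measure of a convex function $p$ is $Mp(G)=|\partial p(G)|$, where $\partial p$ is the subdifferential and $G$ is a Borel set. An Alexandrov solution of \eqref{eq:ma} is a convex function with $Mu=\nu$. We use four textbook facts; see Theorem 1.6.2, Lemma 1.4.1, Theorem 1.4.6 and Lemma 1.2.3 of Guti\'errez \cite{G}, or Chapter 2 of Figalli \cite{F}. In (b) and (c), $p,q\in C(\bar B_R)$ are convex.
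\begin{itemize}
\item[(a)] Every finite Borel measure on $B_R$ is the Monge-Amp\`ere measure of a convex function in $C(\bar B_R)$ vanishing on $\partial B_R$.
\item[(b)] If $p\le q$ in $B_R$ and $p=q$ on $\partial B_R$, then $Mq(B_R)\le Mp(B_R)$.
\item[(c)] If $Mp\ge Mq$ in an open set $U\subset B_R$, then $\max_{\bar U}(p-q)=\max_{\partial U}(p-q)$.
\item[(d)] A locally uniformly bounded sequence of convex functions has a locally uniformly convergent subsequence. Along it, the Monge-Amp\`ere measures converge weakly to that of the limit.
\end{itemize}

\begin{lem}\label{lem:mass}
Let $p,q\in C(\bar B_R)$ be convex, each constant on $\partial B_R$, and let $K\subset B_R$ be compact and nonempty. If
\[
Mp\ge Mq\quad\mbox{in }B_R\setminus K\qquad\mbox{and}\qquad Mp(B_R)<Mq(B_R),
\]
then $p-q\le\max_K(p-q)$ in $B_R$.
\end{lem}

\begin{proof}
By (c), the maximum $t$ of $p-q$ is attained on $K$ or on $\partial B_R$. In the second case $p\le q+t$, with equality on all of $\partial B_R$. Then (b) gives $Mq(B_R)\le Mp(B_R)$, a contradiction.
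\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Fix $\Lambda>0$ and then $\rho>0$ so large that $\Omega\subset B_\rho$,
\begin{equation}\label{eq:Lambda}
|f(x)-1|<\Lambda(\beta-2)|x|^{-\beta}\quad\mbox{for }|x|\ge\rho,
\end{equation}
and the functions
\[
m_\pm(r)=r^2+2d\pm2\Lambda r^{2-\beta}
\]
are positive and increasing for $r\ge\rho$. Set $m_\pm(r)=m_\pm(\rho)$ for $0\le r<\rho$, and define the convex functions
\[
w_\pm(x)=\int_0^{|x|}\sqrt{m_\pm(s)}\,\ud s.
\]
Since $\sqrt{m_\pm(s)}=s+d/s+O(s^{1-\beta}+s^{-3})$, both satisfy
\begin{equation}\label{eq:w}
w_\pm(x)=\frac12|x|^2+d\ln|x|+O(1)\quad\mbox{as }|x|\to\infty.
\end{equation}

For $r>0$ the set $\partial w_\pm(B_r)$ is a disc of radius $\sqrt{m_\pm(r)}$, so $Mw_\pm(B_r)=\pi m_\pm(r)$. By radial symmetry, $Mw_\pm$ therefore consists of an atom at the origin and the density $1\mp\Lambda(\beta-2)|x|^{-\beta}$ on $\{|x|>\rho\}$. Hence \eqref{eq:Lambda} gives
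\begin{equation}\label{eq:density}
Mw_+\le\nu\quad\mbox{in }\R^2\setminus\{0\},\qquad Mw_-\ge\nu\quad\mbox{in }\R^2\setminus\bar B_\rho.
\end{equation}
For $R>\rho$, \eqref{eq:d} and \eqref{eq:Lambda} show that
\[
\big|\nu(B_R)-\pi R^2-2\pi d\big|=\Big|\int_{|x|\ge R}(f-1)\,\ud x\Big|<2\pi\Lambda R^{2-\beta}.
\]
Thus the total masses are ordered in the opposite way:
\begin{equation}\label{eq:mass}
Mw_-(B_R)<\nu(B_R)<Mw_+(B_R).
\end{equation}

By (a), there is a convex $u_R\in C(\bar B_R)$, constant on $\partial B_R$, with $Mu_R=\nu$ in $B_R$ and $u_R(0)=0$. In view of \eqref{eq:density} and \eqref{eq:mass}, we may apply Lemma \ref{lem:mass} twice. The choice $(p,q,K)=(u_R,w_+,\{0\})$ gives $u_R\le w_+$. By convexity,
\[
-u_R(x)\le u_R(-x)\le w_+(x).
\]
The choice $(p,q,K)=(w_-,u_R,\bar B_\rho)$ then gives $w_--u_R\le C_0:=\max_{\bar B_\rho}(w_-+w_+)$. So
\[
w_--C_0\le u_R\le w_+\quad\mbox{in }B_R,
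\]
with $C_0$ independent of $R$. By (d), along a sequence $R\to\infty$ the functions $u_R$ converge to a solution $u$ of \eqref{eq:ma} with the same bounds. Now \eqref{eq:rough} follows from \eqref{eq:w}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $\alpha=\frac12$. Besides linear Schauder theory \cite{GT}, we use the interior estimate of Caffarelli \cite{Ca} (see also \cite[Chapter 4]{F}) in the following form.
\begin{itemize}
\item[(e)] Let $S$ be open and convex with $B_{6/5}\subset S\subset B_2$. Let $v\in C(\bar S)$ be an Alexandrov solution of $\det\nabla^2v=h$ which is constant on $\partial S$. If $h\ge\frac12$ and $\|h\|_{C^\alpha(S)}\le2$, then $v\in C^{2,\alpha}(\bar B_1)$, and $\|\nabla^2v\|_{C^\alpha(B_1)}$ is bounded by an absolute constant.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The difference of two solutions with $E\to0$ tends to zero at infinity, so it vanishes by (c) on large discs.

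For existence we may take $\ell=0$ and $A=I$. Indeed, the change of variables $x\mapsto A^{1/2}x$ preserves area and the condition \eqref{eq:f}. It also preserves $d$, because $2\pi d$ is the total mass of the finite signed measure $\nu-\ud x$. Let $u$ be given by Theorem \ref{thm:rough}, put $\phi=u-\frac12|x|^2$, and let $0<\sigma<\min\{\beta-2,2\}$. Constants $C$ below do not depend on $x$.

\medskip
\noindent\textit{Step 1. Decay of $\Delta\phi$.} For $|x|=4r$ large and $|y|\le2$, let
\[
\phi_x(y)=r^{-2}\phi(x+ry),\qquad v(y)=\frac12|y|^2+\phi_x(y),\qquad h(y)=f(x+ry).
\]
As $v$ differs from $r^{-2}u(x+ry)$ by an affine function, it is convex and $\det\nabla^2v=h$. By \eqref{eq:rough} and \eqref{eq:f},
\[
\|\phi_x\|_{L^\infty(B_2)}\le Cr^{-2}\ln r,\qquad\|h-1\|_{C^3(B_2)}\le Cr^{-\beta}.
\]
For large $r$ we have $|\phi_x|\le\frac14$, so $B_{6/5}\subset\{v<1\}\Subset B_2$, and (e) applies with $S=\{v<1\}$. The equation for $v$ is then uniformly elliptic in $B_1$, and differentiating it gives $\|v\|_{C^{4,\alpha}(B_{3/4})}\le C$ by Schauder theory (see \cite[Lemma 17.16]{GT}). In two dimensions,
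\begin{equation}\label{eq:lin}
h-1=\Delta\phi_x+\det\nabla^2\phi_x=a^{ij}\partial_{ij}\phi_x,\qquad(a^{ij})=\frac12\operatorname{cof}(I+\nabla^2v)\ge\frac12I.
\end{equation}
The coefficients $a^{ij}$ are bounded in $C^{2,\alpha}(B_{3/4})$, so the Schauder estimates yield $\|\phi_x\|_{C^{4,\alpha}(B_{1/2})}\le Cr^{-2}\ln r$. In particular $u$ is $C^4$ near infinity. By the first equality in \eqref{eq:lin},
\begin{equation}\label{eq:lap}
\|\Delta\phi_x\|_{C^{2,\alpha}(B_{1/2})}\le C\big(r^{-\beta}+r^{-4}(\ln r)^2\big)\le Cr^{-2-\sigma}.
\end{equation}

\medskip
\noindent\textit{Step 2. The expansion.} Let $\psi\in C^4(\R^2)$ agree with $\phi$ near infinity, and put $g=\frac1{2\pi}\Delta\psi$. Since $\Delta\phi(x)=\Delta\phi_x(0)$, we have $|g(y)|\le C(1+|y|)^{-2-\sigma}$. Set
\[
N(x)=\int_{\R^2}\ln|x-y|\,g(y)\,\ud y,\qquad a=\int_{\R^2}g(y)\,\ud y.
\]
Identify $\R^2$ with $\mathbb C$. If $\beta\le3$, then $\sigma<1$, and we take
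\[
k(z)=\ln|1-z|,\qquad b=0.
\]
If $\beta>3$, it suffices to prove \eqref{eq:asym} for $\sigma>1$, and we take
\[
k(z)=\ln|1-z|+\operatorname{Re}z,\qquad b=-\int_{\R^2}y\,g(y)\,\ud y.
\]
In the first case $k$ is $O(|z|)$ at the origin and $O(\ln|z|)$ at infinity. In the second it is $O(|z|^2)$ at the origin and $O(|z|)$ at infinity. The singularity at $z=1$ is logarithmic, so in both cases $|k(z)||z|^{-2-\sigma}$ is integrable over $\R^2$. Using $\operatorname{Re}(y/x)=x\cdot y/|x|^2$ and substituting $y=xz$, we get
\[
\Big|N(x)-a\ln|x|-\frac{b\cdot x}{|x|^2}\Big|=\Big|\int_{\R^2}k(y/x)g(y)\,\ud y\Big|\le\frac{C}{|x|^{\sigma}}\int_{\R^2}\frac{|k(z)|}{|z|^{2+\sigma}}\,\ud z\le\frac C{|x|^\sigma}.
\]
The function $\psi-N$ is harmonic in $\R^2$ and grows at most logarithmically, so it is a constant $c$. Then \eqref{eq:rough} forces $a=d$, and
\[
F(x):=\phi(x)-c-d\ln|x|-\frac{b\cdot x}{|x|^2}=O(|x|^{-\sigma}).
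\]

\medskip
\noindent\textit{Step 3. Derivatives.} The function $F_x(y)=r^{-2}F(x+ry)$ satisfies $|F_x|\le Cr^{-2-\sigma}$ and $\Delta F_x=\Delta\phi_x$ in $B_{1/2}$. By \eqref{eq:lap} and the interior estimates for the Laplacian,
\[
|\nabla^jF(x)|=r^{2-j}|\nabla^jF_x(0)|\le C|x|^{-\sigma-j},\quad j=0,1,2,3,4.
\]
Since $b$ and $c$ do not depend on $\sigma$, the solution $u-c$ has all the required properties.
\end{proof}

\end{document}
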